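# Ramond-Ramond Kinetic Mixing and Low-Scale Little Strings at the Forward Physics Facility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that FASER2 can probe Little String Theory at string scales three orders of magnitude below those regarded as accessible so far. In this framework hypercharge is a Ramond-Ramond field, so a $U(1)$ on a bulk D-brane can mix with it at tree level. We compute the mixing and the Stückelberg mass for type IIA orientifolds of $K3\times T^2$. We also construct a supersymmetric, tadpole-free vacuum containing $SU(3)\times SU(2)\times U(1)_Y$ in which the mixing is up to a few hundred times the one-loop estimate. Assuming that the chiral matter is localized, and using the published FASER2 sensitivity, we find a reach of five orders of magnitude: $10^2\lesssim M_s/{\rm TeV}\lesssim 10^7$. The lower end is set by requiring the Kaluza-Klein modes of the Standard Model to lie beyond the LHC, and no longer by FASER2.

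---

In Ref. [1], Anchordoqui, Antoniadis, Benakli and Lüst showed that the Forward Physics Facility can test Little String Theory (LST) [2,3] by searching for a $U(1)_X$ gauge boson on a bulk D-brane. They estimated its kinetic mixing with the photon at one loop, and found that FASER2 covers $10^5\lesssim M_s/{\rm TeV}\lesssim10^7$. The same estimate was later applied to the whole FASER2 contour [4]. This gives access to larger $M_s$ but leaves the lower limit in place, because that limit corresponds to the smallest coupling the experiment can see. Closed string exchange was expected to be suppressed by two powers of the tiny string coupling $g_s$ [5].

In this Letter we show that there is an unsuppressed closed string contribution, and that it removes the lower limit. Tree-level mixing between D-brane and Ramond-Ramond (RR) vectors is a known effect [6–8], recently revisited on the worldsheet [9]. In those studies the Standard Model (SM) lives on D-branes and the RR vector is hidden. In LST the roles are reversed. What is new here is the use of this effect in LST, an explicit vacuum that fixes both the mixing and the mass, and the resulting reach in $M_s$.

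We begin with the experimental input, all of which is taken from the literature. FASER2 will look for visible decays of long-lived particles along the LHC beam axis [10]. Following Ref. [1], we write $g_{X,\rm eff}=e\,\epsilon_{\gamma X}$. The one-loop estimate is

$$
g_{X,\rm eff}=\frac{\alpha_{\rm em}}{4\pi}\,C_{\rm Log}\,g_X ,\qquad C_{\rm Log}\simeq3 . \tag{1}
$$

The last three entries of Table I of Ref. [1] have $M_s=8\times10^4$, $5\times10^5$ and $10^7$ TeV. They mark the lower end, the interior and the upper end of its window. In the $(m_X/{\rm GeV},\,g_{X,\rm eff})$ plane they correspond to

$$
P_1=(0.75,\ 1.9\times10^{-8}),\quad P_2=(1.01,\ 4.7\times10^{-8}),\quad P_3=(1.13,\ 2.1\times10^{-7}). \tag{2}
$$

Beyond $P_3$, the FASER2 region continues towards lower masses and reaches $\epsilon_{\gamma X}\sim10^{-4}$ at a few tens of MeV [10].

Next we specify the compactification. Type IIB NS5-branes are T-dual to type IIA on a singular $K3$ surface, where the gauge bosons are RR vectors and D2-branes wrapped on collapsed cycles [2,3]. We work in this dual frame, on $K3\times T^2$, and set $\ell_s=2\pi/M_s$. The torus is rectangular, with coordinates $(x,y)$. The $B$-field and the worldvolume fluxes vanish.

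The orientifold combines $y\to-y$ with a holomorphic involution $\sigma$ of $K3$ that reverses the holomorphic two-form. A fundamental domain is $K3\times S^1\times[0,L]$, where the $x$ circle has length $L_x$. O6-planes wrap $R\times S^1$ at $y=0$ and $y=L$, with $R$ the fixed curve of $\sigma$. Supersymmetric D6-branes, labelled by $b$, wrap $C_b\times S^1$ at $y=y_b$, with $C_b$ a holomorphic curve.

Each D6-brane is therefore a wall across the torus on which the SM gauge fields propagate. Sharing a circle with that torus is generic, since $K3$ has no odd cohomology. It is also where our geometry departs from that of Ref. [1], whose bulk brane is transverse to the torus.

We identify curves with their dual harmonic forms on $K3$ and write

$$
\alpha\cdot\beta=\int\alpha\wedge\beta,\qquad \langle\alpha,\beta\rangle=\int\alpha\wedge*\beta,\qquad C^\pm=\tfrac12(C\pm\sigma C).
$$

Hypercharge is the RR vector along a $\sigma$-even, anti-self-dual form $\omega_Y$, normalized so that a D2-brane on a cycle $E$ has $Y=\omega_Y\cdot E$. The $C_b$ are taken orthogonal to the collapsed cycles of $SU(3)\times SU(2)$. We make two assumptions about the matter sector:

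- **(a)** The SM fermions and the Higgs are localized at $y=0$, and are charged only under the SM group.
- **(b)** The dark gauge boson decays visibly.

As in Ref. [1], we do not construct the chiral spectrum.

Let $\mathcal V$ be the volume of $K3$ and $\mathcal V_b$ the area of $C_b$, both in units of $\ell_s$. The Planck mass and the D6-brane couplings are

$$
M_{\rm Pl}^2=\frac{8M_s^2}{g_s^2}\,\frac{\mathcal V L_xL}{\ell_s^2},\qquad \frac1{g_b^2}=\frac{\mathcal V_b\,L_x}{2\pi g_s\,\ell_s}. \tag{3}
$$

The dark gauge boson is a mass eigenstate $A_b=u_bX$ of the D6-brane vectors. It is orthogonal to the other eigenstates in the metric $g_b^{-2}$, so that $g_X^{-2}=\sum_bu_b^2g_b^{-2}$. Eliminating $g_s$ gives

$$
g_X^2=\sqrt{32}\,\pi\,\gamma\,\frac{M_s}{M_{\rm Pl}},\qquad \gamma=\frac{\sqrt{\mathcal V}}{\sum_bu_b^2\mathcal V_b}\sqrt{\frac{L}{L_x}} . \tag{4}
$$

For $\gamma=1$ this is the coupling of Ref. [1], namely $g_X=3.8\times10^{-8}\,(M_s/{\rm TeV})^{1/2}$. The factor $\gamma$ is unchanged when we rescale either $K3$ or the torus. We may thus take $K3$ large enough for supergravity to apply without altering the prediction.

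We now compute the mixing. A field strength $F_b$ on a D6-brane carries D4-brane charge. In the standard normalization [11], and up to an irrelevant orientation sign, the RR four-form has action and Bianchi identity

$$
S=-\frac{\pi}{\ell_s^8}\int F_4\wedge*F_4,\qquad dF_4=\frac{\ell_s^3}{2\pi}\sum_bF_b\wedge\delta(C_b)\wedge\delta(y-y_b)\,dy . \tag{5}
$$

Neither equation contains $g_s$. This is why the exchange is unsuppressed.

We write $F_4=(\ell_s^3/2\pi)\,\mathcal F+F_4'$, where $\mathcal F$ is a six-dimensional two-form with values in the harmonic two-forms of $K3$. The remainder $F_4'$ is orthogonal to these forms, so it has no cross term with hypercharge. Its source $\delta(C_b)-C_b$ is exact on $K3$. Hence $F_4'$ depends on $A_b$ only through $F_b$, and it merely adds a term of order $g_s^0$ to $g_X^{-2}\propto1/g_s$. The harmonic part obeys

$$
S_6=-\frac1{8\pi\ell_s^2}\int d^6x\,\langle\mathcal F_{MN},\mathcal F^{MN}\rangle,\qquad \mathcal F=d\mathcal A-\sum_bC_b\,\delta(y-y_b)\,dy\wedge A_b , \tag{6}
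$$

where the second equation solves the Bianchi identity. The action is finite only if the delta functions cancel in $\mathcal F_{y\mu}$. The SM gauge potential must therefore jump across each wall:

$$
\mathcal A_\mu(y_b^+)-\mathcal A_\mu(y_b^-)=C_b\,A_{b\,\mu}. \tag{7}
$$

The RR three-form is even under the orientifold. At both ends of the interval, the $\sigma$-even part of $\mathcal A_\mu$ then obeys Neumann conditions and the $\sigma$-odd part obeys Dirichlet conditions. The light modes minimize the gradient energy subject to these conditions and to (7). In unitary gauge they are

$$
\mathcal A_\mu=\omega_Y B_\mu+\sum_bu_b\left\{C_b^+\,\Theta(y-y_b)+C_b^-\left[\Theta(y-y_b)-\frac yL\right]\right\}X_\mu+\dots \tag{8}
$$

The dots stand for the remaining vectors, among them the RR zero modes orthogonal to $\omega_Y$. The coefficient of $X_\mu$ vanishes at $y=0$. By assumption (a), SM matter then couples to $B_\mu$ and not to $X_\mu$.

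Since $\omega_Y$ is even and anti-self-dual, the projection of $C_b$ onto it is $n_b\,\omega_Y$, with the rational coefficient

$$
n_b=\frac{\langle\omega_Y,C_b\rangle}{\langle\omega_Y,\omega_Y\rangle}=\frac{\omega_Y\cdot C_b}{\omega_Y\cdot\omega_Y}. \tag{9}
$$

The part of (6) along $\omega_Y$ becomes

$$
-\frac1{4g_Y^2}\int_0^L\frac{dy}L\Big[B_{\mu\nu}+\sum_bu_bn_b\,\Theta(y-y_b)\,X_{\mu\nu}\Big]^2,\qquad \frac1{g_Y^2}=\frac{L_xL\,\langle\omega_Y,\omega_Y\rangle}{2\pi\ell_s^2}. \tag{10}
$$

The odd part of (8) has a constant gradient, $\mathcal F_{y\mu}=-KX_\mu/L$, where $K=\sum_bu_bC_b^-$. Integrating over the internal space we obtain

$$
\mathcal L=-\frac{B_{\mu\nu}B^{\mu\nu}}{4g_Y^2}-\frac{\zeta}{2g_Y^2}\,B_{\mu\nu}X^{\mu\nu}-\frac{X_{\mu\nu}X^{\mu\nu}}{4g_X^2}-\frac{f^2}2X_\mu X^\mu , \tag{11}
$$

with

$$
\zeta=\sum_bu_b\,n_b\,w_b,\qquad w_b=1-\frac{y_b}L,\qquad f^2=\frac{M_s^2}{(2\pi)^3}\,\frac{L_x}L\,\langle K,K\rangle . \tag{12}
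$$

The last term of (11) is the usual Stückelberg mass from RR axions [12].

Equation (11) holds at the compactification scale $M_c$. The coefficient $\zeta/g_Y^2$ does not run below that scale, because no light field is charged under both $U(1)$'s. After electroweak breaking, $X$ is an ordinary dark photon with

$$
g_{X,\rm eff}=\frac{\alpha_{\rm em}}{\alpha_Y(M_c)}\,|\zeta|\,g_X . \tag{13}
$$

Comparing with (1), the number $C_{\rm Log}\simeq3$ is replaced by $4\pi|\zeta|/\alpha_Y\simeq1.1\times10^3\,|\zeta|$.

Two checks are available. The first keeps all the Kaluza-Klein modes. For a single wall, the $\omega_Y$ component $a(y)X_\mu$ of the massive eigenmode satisfies $a''+m_X^2a=0$. It has Neumann conditions at both ends, a continuous derivative, and a jump $n$ at the wall. Its value where the matter sits is

$$
a(0)=-n\,\frac{\sin(m_XwL)}{\sin(m_XL)}=-nw\left[1+\mathcal O(m_X^2L^2)\right], \tag{14}
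$$

as required by (11).

The second check uses Eqs. (2.7) and (2.42) of Ref. [8], the latter derived from the Witten effect. For a massless D6-brane vector on any Calabi-Yau orientifold $\mathcal M_6$ with Kähler form $J_6$, they give

$$
|\zeta|=\left|\frac{\int_\Sigma J_6\wedge\omega_Y}{\int_{\mathcal M_6}J_6\wedge\omega_Y\wedge\omega_Y}\right| , \tag{15}
$$

where $\Sigma$ is a four-chain joining the brane to its image. Taking $\Sigma=C\times S^1\times[y_b,2L-y_b]$ reproduces $|n|w$. Equation (15) also shows that the absence of a loop factor is not special to $K3\times T^2$.

The corrections to (12) are small. A D6-brane sources Neveu-Schwarz fields with strength $1/g_s$, and their propagator is of order $g_s^2$. Their exchange and the backreaction of the branes are therefore of order $g_s$. Loops of the size assumed in (1) shift $\zeta$ by $\alpha_YC_{\rm Log}/4\pi\simeq3\times10^{-3}$.

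To show that global consistency does not force $\zeta=0$, we construct an explicit vacuum. Blow up $\mathbb P^2$ at two otherwise generic clusters of infinitely near points, one of three non-collinear points and one of two. The result $S$ is a weak del Pezzo surface of degree four, whose $(-2)$-curves are $e_1-e_2$, $e_2-e_3$ and $e_4-e_5$. Let $K3$ be the double cover of $S$ branched over a smooth curve in $|-2K_S|$, and let $\sigma$ exchange the sheets. The line class $h$ and the exceptional classes $e_i$, pulled back to $K3$, satisfy

$$
h\cdot h=2,\qquad h\cdot e_i=0,\qquad e_i\cdot e_j=-2\delta_{ij},\qquad R=3h-\sum_ie_i . \tag{16}
$$

We take the Kähler class of $K3$ to be $J=tR$, so that $\mathcal V=J\cdot J/2=4t^2$. Each $(-2)$-curve lifts to two collapsed cycles exchanged by $\sigma$. This gives the gauge group $SU(3)\times SU(2)$. Hypercharge is

$$
\omega_Y=-\tfrac13(e_1+e_2+e_3)+\tfrac12(e_4+e_5),\qquad\omega_Y\cdot\omega_Y=-\tfrac53 , \tag{17}
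$$

with the normalization of the $SU(5)$ that is restored when the clusters merge. This form is of type $(1,1)$ and orthogonal to $J$, hence anti-self-dual.

Tadpole cancellation requires $\sum_b(C_b+\sigma C_b)=8R$, since there are two O6-planes of charge $-4$. We solve it with three invariant curves,

$$
C=h-e_4-e_5,\qquad C'=h,\qquad D=10h-4(e_1+e_2+e_3)-3(e_4+e_5), \tag{18}
$$

whose sum is $4R$. Here $C$ covers the line through the second cluster, and $C'$ covers a generic line. The class $D$ has degree zero on the $(-2)$-curves of $S$. It has positive degree on the sixteen exceptional classes $e_i$, $h-e_i-e_j$ and $2h-\sum_ie_i$. It is therefore nef and, on this surface, free of base points [13], so it has a smooth representative.

All three curves miss the collapsed cycles. We place $D$ at $y=L$, where it carries an $Sp(1)$ and does not mix with hypercharge. For the other two,

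$$
n_C=-\tfrac65,\qquad n_{C'}=0,\qquad\mathcal V_C=2t,\qquad\mathcal V_{C'}=6t . \tag{19}
$$

Equation (10) gives $\alpha_Y^{-1}=\frac{10}3L_xL/\ell_s^2$. For $\alpha_Y^{-1}\simeq90$ the sides of the torus are about $5\ell_s$, and $M_c\simeq\pi/L\simeq M_s/10$.

In this vacuum $X$ can become massive through the Higgs mechanism. Put $C$ and $C'$ at the same position $w$, with equal Wilson lines. Since $C\cdot C'=2$, there are two massless hypermultiplets $(Q_i,\tilde Q_i)$ of charge $(1,-1)$. The flat direction $\langle Q_1\rangle=\langle\tilde Q_2\rangle\propto v_X$ gives a mass to the vector orthogonal to the diagonal $U(1)$, which has $u=(\frac34,-\frac14)$. We find

$$
|\zeta|=\tfrac9{10}\,w,\qquad\gamma=\tfrac43\sqrt{L/L_x},\qquad f=0,\qquad m_X=g_Xv_X . \tag{20}
$$

The mass is a modulus.¹ The vacuum preserves the charge conjugation $Q_1\leftrightarrow\tilde Q_2$, $Q_2\leftrightarrow-\tilde Q_1$, under which $X$ is odd and the remaining massless hypermultiplet is even. No renormalizable coupling lets $X$ decay into that multiplet, in agreement with assumption (b).

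> ¹ One may have $v_X>M_s$. The recombination of the branes is controlled by $g_Xv_X/M_s=m_X/M_s$, which is tiny.

The same tadpole solution also has a Stückelberg branch. Move $C'$ to $y=L$, and choose the branch curve tangent to the line under $C$. This is possible because $-K_S$ maps that line to a straight line in $\mathbb P^4$, and the branch curve is cut out by an arbitrary quadric.

The curve $C$ then splits into two $(-2)$-curves, $C_1$ and $C_2=\sigma C_1$. Each has area $t$ and $n=-3/5$. From $C\cdot C=-2$ we get $C_1\cdot C_2=1$. Place the two branes at different positions $w_1$ and $w_2$. The massive vector has $u=(1,-1)$ and $K=C_1-C_2$. This class is of type $(1,1)$ and orthogonal to $J$, so $\langle K,K\rangle=-K\cdot K=6$. Equations (4) and (12) give $\gamma=\sqrt{L/L_x}$ and

$$
|\zeta|=\tfrac35\,|w_1-w_2|,\qquad m_X=g_Xf=0.19~{\rm GeV}\left(\frac{L_x}L\right)^{1/4}\left(\frac{M_s}{10^3~{\rm TeV}}\right)^{3/2}. \tag{21}
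$$

No undetermined Green-Schwarz coefficient appears.

We can now read off the reach. Combining (4) and (13),

$$
M_s\simeq\frac{16~{\rm TeV}}{\gamma\,\zeta^2}\left(\frac{g_{X,\rm eff}}{10^{-7}}\right)^2\left(\frac{89}{\alpha_Y^{-1}(M_c)}\right)^2 . \tag{22}
$$

We use the SM running, $\alpha_Y^{-1}(\mu)=98.4-(41/12\pi)\ln(\mu/m_Z)$, at $M_c=M_s/10$. On each branch we choose the aspect ratio so that $\gamma=1$, which makes $g_X$ the same as in Ref. [1]. Table I lists vacua that land on the points (2), so no new detector study is needed. Every string scale from $10^2$ to $10^5$ TeV is reached in this way, with a tree-level mixing at least ten times the one-loop estimate.

**TABLE I.** Vacua that reproduce the FASER2 points of Eq. (2). The position is $w$ on the Higgs branch and $|w_1-w_2|$ on the Stückelberg branch.

| Mass mechanism | $M_s$ (TeV) | $g_X$ | $\alpha_Y^{-1}(M_c)$ | $\lvert\zeta\rvert$ | Position | Point |
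|---|---|---|---|---|---|---|
| Higgs | $10^2$ | $3.8\times10^{-7}$ | 93 | 0.18 | 0.20 | $P_2$ |
| Higgs | $10^3$ | $1.2\times10^{-6}$ | 91 | 0.26 | 0.29 | $P_3$ |
| Higgs | $10^4$ | $3.8\times10^{-6}$ | 88 | 0.085 | 0.095 | $P_3$ |
| Higgs | $10^5$ | $1.2\times10^{-5}$ | 86 | 0.028 | 0.031 | $P_3$ |
| Stückelberg | $3.1\times10^3$ | $2.1\times10^{-6}$ | 90 | 0.034 | 0.057 | $P_2$ |
| Stückelberg | $3.3\times10^3$ | $2.2\times10^{-6}$ | 89 | 0.15 | 0.24 | $P_3$ |

The last row lifts a restriction found in Ref. [1], where a Stückelberg mass required an unnaturally small coefficient for $g_{X,\rm eff}\gtrsim5\times10^{-8}$. Here $P_3$ is reached with two branes a quarter of the interval apart. On this branch a measurement of $m_X$ would determine $M_s$, up to a factor $(L/L_x)^{1/6}$.

The brane position need not be scanned. On the Higgs branch with $w=1/2$ we have $|\zeta|=0.45$, about 170 times the one-loop value. The point $P_1$ then corresponds to $M_s\simeq2$ TeV instead of $8\times10^4$ TeV. At the other end of the contour, $\epsilon_{\gamma X}=10^{-4}$ corresponds to $9\times10^6$ TeV. We stop at $M_s=10^2$ TeV, where $M_c\simeq10$ TeV is not far above the reach of LHC resonance searches. For suitable $m_X$, this single geometry therefore covers

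$$
10^2\lesssim M_s/{\rm TeV}\lesssim10^7 . \tag{23}
$$

Nothing is lost at larger $M_s$. The tree-level term switches off as $w\to0$, and the estimate of Refs. [1,4] then takes over.

Part of the range (23) is already being tested. With $177~{\rm fb}^{-1}$, FASER excludes a band with $\epsilon_{\gamma X}\sim10^{-5}$–$10^{-4}$ and $m_X\sim10$–$150$ MeV [14]. For $w=1/2$ these couplings correspond to $M_s$ between $8\times10^4$ and $9\times10^6$ TeV.

The lower end of (23) has a comfortable margin. To reach the coupling of $P_1$ at $M_s=10^2$ TeV one needs only $|\zeta|\sqrt\gamma\gtrsim0.07$, six times less than the midpoint value. This is relevant because the FASER2 contour near 1 GeV depends on the modelling of proton bremsstrahlung [15]. A revised contour would move the one-loop and tree-level sensitivities by essentially the same factor.

In summary, a bulk D6-brane in LST is a wall across which the hypercharge potential jumps by a rational multiple of the dark photon. The resulting mixing is of order $1/g_Y^2$ instead of $1/16\pi^2$, and it survives tadpole cancellation in an explicit supersymmetric vacuum. Under assumptions (a) and (b), it opens the three decades $10^2\lesssim M_s/{\rm TeV}\lesssim10^5$ to FASER2.

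In closing, we note what the example leaves open. It has $\mathcal N=2$ supersymmetry and no chiral families. It also contains moduli and additional massless vectors. A realistic model must remove these or evade the associated bounds [16], and it must protect flavor and baryon number.

The bulk gauge couplings of the example obey the $SU(5)$ relation. At low $M_s$ the measured values then require further contributions, such as kinetic terms at $y=0$. These multiply $\zeta$ by the bulk fraction of $1/g_Y^2$. If the bulk coupling is fixed by $\alpha_3^{-1}(10~{\rm TeV})\simeq14$, that fraction is about $1/4$. The midpoint value becomes $|\zeta|\simeq0.11$, which still suffices to reach $M_s=10^2$ TeV.

---

**References**

[1] L. A. Anchordoqui, I. Antoniadis, K. Benakli and D. Lüst, arXiv:2204.06469.

[2] I. Antoniadis and B. Pioline, Nucl. Phys. B **550**, 41 (1999), hep-th/9902055.

[3] I. Antoniadis, S. Dimopoulos and A. Giveon, JHEP **05**, 055 (2001), hep-th/0103033.

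[4] L. A. Anchordoqui, arXiv:2205.12413.

[5] L. A. Anchordoqui, I. Antoniadis, K. Benakli and D. Lüst, arXiv:2007.11697.

[6] H. Jockers and J. Louis, hep-th/0409098; T. W. Grimm and D. V. Lopes, arXiv:1104.2328; M. Kerstan and T. Weigand, arXiv:1104.2329.

[7] P. G. Cámara, L. E. Ibáñez and F. Marchesano, arXiv:1106.0060.

[8] F. Marchesano, D. Regalado and G. Zoccarato, arXiv:1406.2729.

[9] J. Steiner, arXiv:2612.35093.

[10] A. Ariga *et al.* (FASER), arXiv:1811.12522; J. L. Feng *et al.*, arXiv:2203.05090.

[11] J. Polchinski, *String Theory*, Vol. 2 (Cambridge University Press, 1998), Chaps. 12 and 13.

[12] D. M. Ghilencea, L. E. Ibáñez, N. Irges and F. Quevedo, hep-ph/0205083; I. Antoniadis, E. Kiritsis and J. Rizos, hep-th/0204153.

[13] B. Harbourne, Trans. Amer. Math. Soc. **349**, 1191 (1997). On a smooth rational surface with an effective anticanonical divisor, a nef class $D$ with $-K_S\cdot D\ge2$ has no base points. In our case $-K_S\cdot D=12$ on $S$.

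[14] S. Zhang and Z. Hu (for the FASER Collaboration), arXiv:2604.16244; FASER Collaboration, arXiv:2612.35105.

[15] S. Foroughi-Abari, P. Reimitz and A. Ritz, arXiv:2409.09123; Y. Kyselov and M. Ovchynnikov, arXiv:2409.11096.

[16] T. Coudarchet, A. Hebecker, J. Jaeckel and J. Steiner, arXiv:2510.12874.
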